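\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\numberwithin{equation}{section}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Profile estimates for bubbling solutions]{A short proof of the profile estimates\\
for bubbling solutions of $Q$-curvature\\ type equations on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Weinstein and Zhang on $Q$-curvature type equations on closed $4$-manifolds. The theorem compares a bubbling sequence of solutions with the standard bubble, and bounds the rate at which the blow-up points come into balance. The proof works with the integral form of the equation, and it reaches the endpoint exponent in both estimates.
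\end{abstract}

\maketitle

\section{Introduction}

On a closed surface, the Gauss curvatures of two conformal metrics are related by an equation with an exponential nonlinearity, whose linear part is the Laplacian. On a closed Riemannian $4$-manifold $(M,g)$, the corresponding objects are the $Q$-curvature and the Paneitz operator:
\[
    P_g u=\Delta_g^2u-\div_g\left(\left(\tfrac23R_g\,g-2\Ric_g\right)\nabla u\right).
\]
The metric $e^{2u}g$ has $Q$-curvature $h$ exactly when
\begin{equation}\label{eq}
    P_gu+2b=2he^{4u}
\end{equation}
holds with $b=Q_g$. We consider \eqref{eq} for a general function $b$, under the standing assumption:
\begin{equation}\label{P}
    \Ker(P_g)=\{\text{constants}\}. \tag{$P$}
\end{equation}
The second order term of $P_g$ could be replaced by $\div_g(A\nabla u)$ for any smooth symmetric tensor $A$, so sign conventions for it will not matter.

Metrics of constant $Q$-curvature were obtained by Chang and Yang~\cite{CY} when $P_g\ge0$ and $\int_MQ_g<8\pi^2$, and by Djadli and Malchiodi~\cite{DM} when $\int_MQ_g$ is not a positive multiple of $8\pi^2$. The second result depends on the compactness of solutions, for which see Malchiodi~\cite{Mal} and Druet and Robert~\cite{DR}. At the excluded values solutions may blow up, and one needs an accurate description of how they do so; see for example~\cite{Nd,AN}.

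Let $u_k\in C^4(M)$ solve \eqref{eq} with $b=b_k$ and $h=h_k$, where:
\begin{equation}\label{bh}
    \|b_k\|_{C^1(M)}\le C_0,\qquad \|h_k\|_{C^2(M)}\le C_0,\qquad h_k\ge c_0>0. \tag{$b,h$}
\end{equation}
We call $\{u_k\}$ a \emph{bubbling sequence} if $\max_Mu_k\to+\infty$.\footnote{The condition in~\cite{WZ} is $\sup|u_k|\to\infty$. If $u_k$ is bounded above, then its oscillation is bounded, by~\eqref{rep}. Up to subsequences, the only further case is therefore $u_k\to-\infty$ uniformly, and then there is no blow-up point and nothing to estimate.}
Write $d$ for the distance of $g$, and let $G$ be the Green's function:
\[
    P_gG(\xi,\cdot)=\delta_\xi-\Vol_g(M)^{-1},\qquad \int_MG(\xi,\eta)\,dV_g(\eta)=0.
\]
Fix $r_0>0$ and a smooth cut-off function $\chi$ which equals $1$ on $[0,r_0]$ and is supported below the injectivity radius. Define $\beta$ and $\phi_k$ by:
\begin{gather*}
    G(\xi,\eta)=-\frac1{8\pi^2}\,\chi(d(\xi,\eta))\log d(\xi,\eta)+\beta(\xi,\eta),\\
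    \phi_k(\xi)=2\int_MG(\xi,\eta)\,b_k(\eta)\,dV_g(\eta).
\end{gather*}
Gradients in the first and second variables are denoted by $\nabla_1$ and $\nabla_2$. Given points $q_{ik}\in M$, we set $\eps_{ik}=e^{-u_k(q_{ik})}$ and $H_{ik}=h_k(q_{ik})$. The \emph{standard bubble} at $q_{ik}$ is:
\[
    U_{ik}(\xi)=-\log\left(\eps_{ik}+\frac{\sqrt{H_{ik}}\;d(q_{ik},\xi)^2}{4\sqrt3\,\eps_{ik}}\right).
\]

\begin{thm}
There are constants $\delta\in(0,1)$ and $C_1$, depending only on $g$, $c_0$ and $C_0$, with the following property. Let $\{u_k\}$ be a bubbling sequence. Along a subsequence, $2h_ke^{4u_k}dV_g\rightharpoonup16\pi^2\sum_{i=1}^N\delta_{p_i}$ for some $N\ge1$ and distinct points $p_1,\dots,p_N$. Moreover, there are points $q_{ik}\to p_i$ with $u_k(q_{ik})=\max_{B(q_{ik},\delta)}u_k\to\infty$ such that, for $i=1,\dots,N$:
\begin{equation}\label{MainEst}
    |u_k(\xi)-U_{ik}(\xi)|\le C_1\,d(q_{ik},\xi)\qquad\text{in $B(q_{ik},\delta)$,}
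\end{equation}
and
\begin{multline}\label{vrate}
    \Bigl|64\pi^2\nabla_2\beta(q_{ik},q_{ik})+64\pi^2\sum_{j\ne i}\nabla_1G(q_{ik},q_{jk})\\
    -4\nabla\phi_k(q_{ik})+\frac{\nabla h_k(q_{ik})}{h_k(q_{ik})}\Bigr|\le C_1e^{-u_k(q_{ik})/2}.
\end{multline}
\end{thm}

Weinstein and Zhang~\cite{WZ} proved this with right-hand sides $C_1d(q_{ik},\xi)^\tau$ and $C_1e^{-\tau u_k(q_{ik})/2}$ for each $\tau\in(0,1)$, for convergent coefficients $b_k$ and $h_k$. The statement above is the case $\tau=1$, and it implies theirs for all $\tau$. The concentration statement and the limiting form of \eqref{vrate} are due to Druet and Robert~\cite{DR}. For flat and locally conformally flat metrics, a bound $u_k-U_{ik}=O(1)$ goes back to Lin and Wei~\cite{LW} and Y.~Xu~\cite{Xu}.

The proof in~\cite{WZ} starts from the estimates of~\cite{DR} and passes to conformal normal coordinates. It obtains the $O(1)$ bound from a fourth order Pohozaev identity, asymptotics for three derivatives of $u_k$, and a barrier. It then improves this bound by linearization, and derives \eqref{vrate} from a second Pohozaev identity. The same machinery is used in~\cite{AWZ} for singular equations.

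Two observations make most of this unnecessary. First, the linearization needs no $O(1)$ bound. In the integral equation, a crude decay estimate already allows dominated convergence, and one compactness argument gives \eqref{MainEst}. Second, \eqref{vrate} follows from $\int_M\div(h_ke^{4u_k}X)=0$ and the symmetry of $G$, because the singularity of $G$ disappears when both variables move along the same vector field $X$. We never estimate higher derivatives of $u_k$, and we need no conformal normal coordinates, curvature expansions or maximum principle.

Several ingredients are borrowed. Lemma~\ref{conc} begins with the argument of Brezis and Merle~\cite{BM}, as adapted in~\cite{Mal}. Symmetrizing the Green's function to find masses and positions of blow-up points is a known method in dimension two; see Ohtsuka and Suzuki~\cite{OS}. Dividing the error by a weighted supremum and passing to the linearized equation is the scheme of~\cite[Section~3]{WZ}, and it has precedents in~\cite{CL,LW}. Lemma~\ref{nondeg} is an integral form of a lemma in~\cite{LW}. All of these steps are proved below, as is what we need from~\cite{DR}. Apart from standard linear theory, we quote only the following classification theorem of C.-S.~Lin~\cite[Theorem~1.1]{Lin}, stated there for $v+\log2$:
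\begin{quote}
\emph{If $\Delta^2v=96e^{4v}$ in $\R^4$, $e^{4v}\in L^1(\R^4)$ and $|v(y)|=o(|y|^2)$ at infinity, then $v(y)=\log\bigl(\lambda/(1+\lambda^2|y-y_0|^2)\bigr)$ for some $\lambda>0$ and $y_0\in\R^4$.}
\end{quote}

The paper is organized as follows. In Section~\ref{sec:decay} we locate the blow-up points, rescale, and prove the crude decay estimate. In Section~\ref{sec:sharp} we prove \eqref{MainEst}. In Section~\ref{sec:rate} we prove \eqref{vrate} and show that the constants are uniform. The Appendix contains the regularity of $\beta$ and a comparison of distances.

\section{The Decay Estimate}\label{sec:decay}

Until Subsection~\ref{sec:const}, constants may depend on the sequence but not on $k$. We take $k$ large and pass to subsequences freely. Integrals over $M$ are taken with respect to $dV_g$.

Put $f_k=2h_ke^{4u_k}$, and let $\bar u_k$ be the mean value of $u_k$. Integrating \eqref{eq} gives $\int_Mf_k=2\int_Mb_k\le C$. Hence $\int_Me^{4u_k}\le C$, and $\bar u_k\le C$ by Jensen's inequality. Green's formula reads:
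\begin{equation}\label{rep}
    u_k(\xi)=\bar u_k+\int_MG(\xi,\cdot)\,f_k-\phi_k(\xi).
\end{equation}
By Appendix~\ref{appG}, $G$ is symmetric, $\beta\in C^{1,1/2}(M\times M)$, and $\phi_k$ is bounded in $C^{1,1/2}(M)$. In particular:
\begin{equation}\label{Gbd}
    \Bigl|G+\frac1{8\pi^2}\log d\,\Bigr|\le C,\qquad |\nabla_1G|\le\frac Cd .
\end{equation}

\subsection{A symmetrized identity}
For a smooth vector field $X$ on $M$ and a function $F(\xi,\eta)$, let
\[
    D_XF=\langle X(\xi),\nabla_1F\rangle+\langle X(\eta),\nabla_2F\rangle .
\]
In the identity $\int_M\div(f_kX)=0$, write $\nabla f_k=f_k(\nabla\log h_k+4\nabla u_k)$ and compute $\nabla u_k$ from \eqref{rep}. Symmetrizing the resulting double integral in $\xi$ and $\eta$, we get:
\begin{multline}\label{sym}
    \int_M\bigl(\div X+\langle X,\nabla\log h_k-4\nabla\phi_k\rangle\bigr)f_k\\
    +2\iint_{M\times M}D_XG(\xi,\eta)\,f_k(\xi)f_k(\eta)=0 .
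\end{multline}
For $0<d(\xi,\eta)<r_0$, let $\gamma\colon[0,1]\to M$ be the minimizing geodesic from $\xi$ to $\eta$, and $\sigma$ its unit tangent. The first variation of arc length is $D_Xd=\langle X,\sigma\rangle\big|_0^1$, so that:
\begin{equation}\label{var}
    D_X\log d(\xi,\eta)=\int_0^1\langle\nabla_\sigma X,\sigma\rangle(\gamma(t))\,dt .
\end{equation}
Consequently $|D_XG|\le C\|X\|_{C^1}$ everywhere off the diagonal.

\subsection{Concentration}
Let $\nu$ be a weak limit of the measures $f_k\,dV_g$, and let $S=\{p_1,\dots,p_N\}$ be the finite set of points $p$ with $\nu(\{p\})\ge8\pi^2$.

\begin{lem}\label{conc}
The functions $u_k-\bar u_k$ are locally uniformly bounded on $M\setminus S$. Furthermore $N\ge1$, $\bar u_k\to-\infty$, and $\nu=16\pi^2\sum_i\delta_{p_i}$.
\end{lem}

\begin{proof}
Let $p\notin S$. Choose $m<8\pi^2$ and a ball $B=B(p,3r)$ of diameter less than $1$ with $\int_Bf_k\le m$ for large $k$. Choose $s>1$ with $sm<8\pi^2$. For $\xi\in B(p,2r)$, Jensen's inequality together with \eqref{rep} and \eqref{Gbd} gives:
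\[
    e^{4s(u_k(\xi)-\bar u_k)}\le C\int_B d(\xi,\cdot)^{-sm/(2\pi^2)}\,\frac{f_k}{\int_Bf_k}.
\]
Since $sm/(2\pi^2)<4$ and $\bar u_k\le C$, integration in $\xi$ shows that $f_k$ is bounded in $L^s(B(p,2r))$. By \eqref{rep} and H\"older's inequality, $u_k-\bar u_k$ is bounded on $B(p,r)$. This is the first claim. As $\max u_k\to\infty$, it forces $N\ge1$.

The function $G(\xi,\cdot)$ is lower semicontinuous and bounded below, and $\nu(\{p_1\})\ge8\pi^2$. Hence \eqref{rep} gives $\liminf(u_k(\xi)-\bar u_k)\ge-\log d(\xi,p_1)-C$. By Fatou's lemma $\int_Me^{4(u_k-\bar u_k)}\to\infty$, and therefore $\bar u_k\to-\infty$. It follows that $\nu=\sum_im_i\delta_{p_i}$ with $m_i>0$.

Finally, let $X$ equal $x^a\partial_a$ in normal coordinates near $p_i$, and vanish near the other points of $S$. Then $X=0$ on $S$, and $\nabla X(p_i)$ is the identity. By \eqref{var}, the bounded function $D_XG$ tends to $-1/(8\pi^2)$ at $(p_i,p_i)$, and to $0$ at the other points of $S\times S$. In the limit, \eqref{sym} becomes $4m_i-m_i^2/(4\pi^2)=0$. Thus $m_i=16\pi^2$.
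\end{proof}

\subsection{The rescaled equation}
Fix $\delta>0$ such that $4\delta$ is smaller than $r_0$ and than the distances between the points of $S$. Let $q_{ik}$ be a maximum point of $u_k$ on the closure of $B(p_i,2\delta)$, and put $B_{ik}=B(q_{ik},\delta)$. Lemma~\ref{conc} shows that $u_k(q_{ik})\to\infty$ and $q_{ik}\to p_i$.

Until the end of Section~\ref{sec:sharp} we fix $i$, omit it from the notation, and use normal coordinates of $g$ centered at $q_k$. Set:
\begin{gather*}
    \mu_k=(48/H_k)^{1/4}\eps_k,\qquad \Omega_k=\{y\in\R^4:|y|<\delta/\mu_k\},\\
    v_k(y)=u_k(\mu_ky)-u_k(0),\qquad U(y)=-\log(1+|y|^2).
\end{gather*}
Then $v_k\le v_k(0)=0$ in $\Omega_k$, and $u_k-U_{ik}$ takes the value $v_k(y)-U(y)$ at the point $\mu_ky$. On $B_k$ we have $f_k\,dV_g=96\,\psi_k(y)\,dy$, where:
\[
    \psi_k=a_ke^{4v_k},\qquad a_k(y)=H_k^{-1}\bigl(h_k\sqrt{\det g}\bigr)(\mu_ky)=1+O(\mu_k|y|).
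\]
Extend $\psi_k$ by zero to $\R^4$. Then $0\le\psi_k\le C$, and by Lemma~\ref{conc}:
\begin{equation}\label{mass}
    \int_{\R^4}\psi_k\to\frac{\pi^2}6=\int_{\R^4}e^{4U}.
\end{equation}

For bounded integrable $\psi$ on $\R^4$, define:
\[
    T\psi(y)=\frac{12}{\pi^2}\int_{\R^4}\log\frac{|z|}{|y-z|}\,\psi(z)\,dz,\qquad
    \|\psi\|=\|\psi\|_{L^1}+\|\psi\|_{L^2}.
\]
Then $T\psi\in C^1(\R^4)$, $T\psi(0)=0$, and $\Delta^2T\psi=96\psi$ weakly. Since $|z|^{-1}$ is square integrable on the unit ball and bounded outside it:
\begin{equation}\label{Lip}
    \sup_{\R^4}|\nabla T\psi|\le C\|\psi\|.
\end{equation}

We now rewrite \eqref{rep} on $B_k$ as:
\[
    u_k(\xi)=-\frac1{8\pi^2}\int_{B_k}f_k\log d(\xi,\cdot)
    +\Bigl[\bar u_k-\phi_k(\xi)+\int_{B_k}\beta(\xi,\cdot)f_k+\int_{M\setminus B_k}G(\xi,\cdot)f_k\Bigr].
\]
The bracket has bounded gradient in $B_k$. For its last term this follows from \eqref{Gbd}, because $f_k$ is bounded on $B(q_k,2\delta)\setminus B_k$ by Lemma~\ref{conc}. Subtract the value at $q_k$, and use $\log d(x,x')=\log|x-x'|+O(|x|)$ from Appendix~\ref{appD}. The result is:
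\begin{equation}\label{int}
    v_k=T\psi_k+E_k,\qquad |E_k(y)|\le C\mu_k|y|\qquad\text{in $\Omega_k$.}
\end{equation}

\begin{lem}\label{decay}
We have $v_k\to U$ locally uniformly, $U=T(e^{4U})$, and
\begin{equation}\label{dec}
    e^{4v_k(y)}\le C(1+|y|)^{-7}\qquad\text{in $\Omega_k$.}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Lip} and \eqref{int}, $T\psi_k$ and $v_k$ converge locally uniformly to the same globally Lipschitz function $v$. It satisfies $\Delta^2v=96e^{4v}$, so it is smooth. Also $e^{4v}\in L^1$ and $v\le v(0)=0$. Lin's theorem gives $v=U$. Now $0\le\psi_k\to e^{4U}$ pointwise, and the integrals converge by \eqref{mass}. Hence $\psi_k\to e^{4U}$ in $L^1$, and by boundedness also in $L^2$. By \eqref{Lip}, $U=T(e^{4U})$.

The measure $12\pi^{-2}e^{4U}dz$ has mass $2$. We can thus fix $R\ge1$ such that, for large $k$, the measure $12\pi^{-2}\psi_k\,dz$ has mass at least $15/8$ in $\{|z|\le R\}$ and at most $1/8$ outside. For $|y|\ge2R$:
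\[
    \log\frac{|z|}{|y-z|}\le
    \begin{cases}
        \log(2R/|y|)\le0, & |z|\le R,\\
        \log(2|y|)+\log^+\bigl(1/|y-z|\bigr), & |z|>R.
    \end{cases}
\]
Since $\psi_k$ and $E_k$ are bounded, \eqref{int} yields $v_k(y)\le-\frac74\log|y|+C$ for such $y$ in $\Omega_k$. For $|y|\le2R$ we use $v_k\le0$.
\end{proof}

\section{The Sharp Estimate}\label{sec:sharp}

In this section we prove \eqref{MainEst}. We first show that the linearized equation has no nontrivial solution with a critical point at the origin.

\begin{lem}\label{nondeg}
If $W$ is Lipschitz on $\R^4$, $W=T(4e^{4U}W)$ and $\nabla W(0)=0$, then $W\equiv0$.
\end{lem}

\begin{proof}
Transfer $W$ and $U$ to $S^4$ by $\theta(y)=(2y,1-|y|^2)/(1+|y|^2)$. Then $dV_{S^4}=16e^{4U}dy$, so that $W\in L^2(S^4)$. Also $U=\log\frac{1+\theta_5}2$, and
\[
    \log|\theta(y)-\theta(z)|=\log(2|y-z|)+\tfrac12U(y)+\tfrac12U(z).
\]
The equation therefore becomes, for some constant $c$:
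\begin{equation}\label{sph}
    W=24\,\K W+\kappa U+c,\qquad \kappa=\frac3{2\pi^2}\int_{S^4}W,
\end{equation}
where $\K$ is the self-adjoint operator with kernel $k(\theta,\omega)=-\frac1{8\pi^2}\log|\theta-\omega|$.

It is classical that $\Delta(\Delta-2)k(\theta,\cdot)=\delta_\theta-\frac3{8\pi^2}$ on $S^4$. To check this, put $t=\theta\cdot\omega$. For $t<1$ one has $\Delta\log(1-t)=2(1-t)^{-1}-3$ and $(\Delta-2)(1-t)^{-1}=0$, and the Dirac mass arises as in \eqref{param}. On spherical harmonics of degree $l\ge1$ we have $\Delta=-l(l+3)$, so $\K$ acts on them as multiplication by $1/\bigl(l(l+1)(l+2)(l+3)\bigr)$. This equals $1/24$ only for $l=1$.

Testing \eqref{sph} with $\theta_5$ gives $\kappa\int_{S^4}U\theta_5=0$. The integral is positive because $U$ is strictly increasing in $\theta_5$. Hence $\kappa=0$, that is, $W$ has mean zero. Testing with harmonics of degree $l\ge2$ now shows that $W=\sum_{j=1}^5c_j\theta_j$. Finally, $W(0)=0$ gives $c_5=0$, and $\nabla W(0)=0$ gives $c_1=\dots=c_4=0$.
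\end{proof}

Let:
\[
    w_k=v_k-U,\qquad \zeta_k=\psi_k-e^{4U},\qquad
    \Lambda_k=\sup_{\Omega_k\setminus\{0\}}\frac{|w_k(y)|}{|y|}<\infty .
\]
The estimate \eqref{MainEst} says exactly that $\Lambda_k\le C\mu_k$. By \eqref{int} and Lemma~\ref{decay}, $w_k=T\zeta_k+E_k$ in $\Omega_k$. From this, \eqref{Lip} and $\nabla w_k(0)=0$, we get:
\begin{equation}\label{Lam}
    \Lambda_k\le C\|\zeta_k\|+C\mu_k,\qquad |\nabla T\zeta_k(0)|\le C\mu_k .
\end{equation}
In $\Omega_k$ we can write:
\begin{equation}\label{zeta}
    \zeta_k=(a_k-1)e^{4v_k}+V_kw_k,\qquad V_k=4\int_0^1e^{4tv_k+4(1-t)U}dt .
\end{equation}
By Lemma~\ref{decay}, $V_k\to4e^{4U}$ pointwise and $0\le V_k\le C(1+|y|)^{-7}$. Outside $\Omega_k$ we have $|\zeta_k|=e^{4U}\le C\mu_k(1+|y|)^{-7}$. Hence:
\begin{equation}\label{dom}
    |\zeta_k(y)|\le C(\Lambda_k+\mu_k)(1+|y|)^{-6}\qquad\text{in $\R^4$.}
\end{equation}

Suppose that $\Lambda_k/\mu_k\to\infty$ along a subsequence. By \eqref{dom} and \eqref{Lip}, the functions $T\zeta_k/\Lambda_k$ are uniformly Lipschitz. We may assume that they converge locally uniformly to a Lipschitz function $W$, and then $w_k/\Lambda_k\to W$ as well. By \eqref{zeta}, $\zeta_k/\Lambda_k\to4e^{4U}W$ pointwise. By \eqref{dom} and dominated convergence, this also holds in the norm $\|\cdot\|$. Now \eqref{Lip} gives $W=T(4e^{4U}W)$ and $\nabla T\zeta_k/\Lambda_k\to\nabla W$ uniformly, so $\nabla W(0)=0$ by \eqref{Lam}. Lemma~\ref{nondeg} gives $W\equiv0$. Thus $\|\zeta_k\|=o(\Lambda_k)$, which contradicts the first inequality in \eqref{Lam}. This proves \eqref{MainEst}.

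For the next section we record two consequences. The first comes from \eqref{dom} with $\Lambda_k\le C\mu_k$, and the second from \eqref{dec}:
\begin{equation}\label{mom}
    \int_{B_k}f_k=16\pi^2+O(\eps_k),\qquad \int_{B_k}d(q_k,\cdot)^{1/2}f_k=O(\eps_k^{1/2}).
\end{equation}

\section{The Vanishing Rate}\label{sec:rate}

We complete the proof of the Theorem by inserting \eqref{mom} into \eqref{sym}, and then removing the dependence of the constants on the sequence.

\subsection{Proof of \eqref{vrate}}
Evaluate \eqref{MainEst} at distance $\delta/2$ from $q_{jk}$, where $u_k=\bar u_k+O(1)$ by Lemma~\ref{conc}. This gives:
\begin{equation}\label{heights}
    \log\eps_{jk}=\bar u_k+O(1),\qquad j=1,\dots,N.
\end{equation}
Fix $i$ and write $\eps_k=\eps_{ik}$. By \eqref{heights}, the estimates \eqref{mom} hold on every ball $B_{jk}$ with this same $\eps_k$, and $f_k=O(\eps_k^4)$ outside these balls.

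Let $Z$ be a unit vector at $q_{ik}$. Let $X$ be the field $Z^a\partial_a$ in normal coordinates at $q_{ik}$, multiplied by a fixed radial cut-off which equals $1$ on $B_{ik}$ and is supported in $B(q_{ik},2\delta)$. Then $\|X\|_{C^2}\le C$, $X(q_{ik})=Z$, $|\nabla X|\le Cd(q_{ik},\cdot)$, and $X=0$ on $B_{jk}$ for $j\ne i$. By \eqref{mom}, the first integral in \eqref{sym} equals:
\[
    16\pi^2\bigl\langle Z,\nabla\log h_k(q_{ik})-4\nabla\phi_k(q_{ik})\bigr\rangle+O(\eps_k^{1/2}).
\]
For the second integral, we claim that on $B_{jk}\times B_{lk}$:
\[
    D_XG(\xi,\eta)=\kappa_{jl}+O\bigl(d(\xi,q_{jk})^{1/2}+d(\eta,q_{lk})^{1/2}\bigr),
\]
where
\[
    \kappa_{ii}=2\langle Z,\nabla_2\beta(q_{ik},q_{ik})\rangle,\qquad
    \kappa_{ij}=\kappa_{ji}=\langle Z,\nabla_1G(q_{ik},q_{jk})\rangle\quad(j\ne i),
\]
and all other $\kappa_{jl}$ are zero. If neither index is $i$, then $D_XG=0$. If exactly one is $i$, we use that $G$ is symmetric and $C^{1,1/2}$ away from the diagonal. If both are $i$, then \eqref{var} gives $|D_X\log d|\le C\bigl(d(\xi,q_{ik})+d(\eta,q_{ik})\bigr)$, and we use that $\beta$ is symmetric and $C^{1,1/2}$.

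Since $D_XG$ is bounded, \eqref{mom} now shows that the second term in \eqref{sym} equals $2(16\pi^2)^2\sum_{j,l}\kappa_{jl}+O(\eps_k^{1/2})$. Dividing \eqref{sym} by $16\pi^2$, we obtain:
\[
    \bigl\langle Z,\nabla\log h_k(q_{ik})-4\nabla\phi_k(q_{ik})\bigr\rangle
    +32\pi^2\Bigl(\kappa_{ii}+2\sum_{j\ne i}\kappa_{ij}\Bigr)=O(\eps_k^{1/2}),
\]
uniformly in $Z$. This is \eqref{vrate}.

\subsection{The constants}\label{sec:const}
Consider all solutions $u$ of \eqref{eq} whose coefficients satisfy \eqref{bh}. For an integer $m\ge2$, say that $u$ has property $(A_m)$ if there are $N\ge1$ points $q_i$, at mutual distances at least $1/m$, such that
\[
    \Bigl|\int_Mb-8\pi^2N\Bigr|\le1,\qquad u(q_i)=\max_{B(q_i,1/m)}u\ge\max_Mu-m,
\]
and \eqref{MainEst} and \eqref{vrate} hold with $\delta=1/m$ and $C_1=m$. Clearly $(A_m)$ implies $(A_{m+1})$. By what we have proved, including \eqref{heights}, every bubbling sequence has a subsequence whose terms all satisfy $(A_m)$ for one value of $m$.

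It follows that for some $m_0=m_0(g,c_0,C_0)$, every solution with $\max u\ge m_0$ satisfies $(A_{m_0})$. Otherwise we could choose solutions $u_m$ with $\max u_m\ge m$ which fail $(A_m)$, and they would form a bubbling sequence with no such subsequence.

Given a bubbling sequence, pass to a subsequence as in Lemma~\ref{conc}, and take the points $q_{ik}$ provided by $(A_{m_0})$. For large $k$ there are as many of them as points of $S$, since $\int_Mb_k\to8\pi^2\,\#S$. They stay $1/m_0$ apart, and they accumulate only on $S$ because $u_k(q_{ik})\to\infty$. After relabeling, $q_{ik}\to p_i$. The Theorem thus holds with $\delta=1/m_0$ and $C_1=m_0$. \qed

\begin{rem}
Summing \eqref{mom} over the balls $B_{jk}$ also gives $\int_Mb_k=8\pi^2N+O(\eps_k)$.
\end{rem}

\appendix

\section{The Green's function}\label{appG}

The operator $P_g$ is elliptic and self-adjoint. Under \eqref{P}, it follows that $G$ exists and is symmetric. The $L^p$ theory and the embedding $W^{4,8/5}\subset C^{1,1/2}$ give:
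\begin{equation}\label{ell}
    \|\varphi-\bar\varphi\|_{C^{1,1/2}(M)}\le C\|P_g\varphi\|_{L^{8/5}(M)}
\end{equation}
for every distribution $\varphi$ for which the right-hand side is finite, where $\bar\varphi$ is the mean value. In particular, $\phi_k$ is bounded in $C^{1,1/2}(M)$.

\begin{lem}
The function $\beta$ is symmetric and belongs to $C^{1,1/2}(M\times M)$.
\end{lem}

\begin{proof}
Let $\Gamma=G-\beta=-\frac1{8\pi^2}\chi(d)\log d$. Take normal coordinates $x$ at $\xi$, with a frame which locally depends smoothly on $\xi$. Since $g_{ab}=\delta_{ab}+O(|x|^2)$:
\[
    P_g=\Delta^2+\sum_{1\le|J|\le4}c_J(\xi,x)\,\partial^J,
\]
where the $c_J$ are smooth in $(\xi,x)$, and $c_J=O(|x|^{|J|-2})$ for $|J|=3,4$. We have $\Delta^2\bigl(-\frac1{8\pi^2}\log|x|\bigr)=\delta_0$. The other terms produce no mass at the origin, since $c_J(\xi,0)=0$ for $|J|=4$. Therefore:
\begin{equation}\label{param}
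    P_g\Gamma(\xi,\cdot)=\delta_\xi+F(\xi,\cdot),\qquad |F|\le Cd^{-2},\qquad|\nabla_1F|\le Cd^{-3}.
\end{equation}
Let $s=d(\xi,\xi')$. Using the bound on $F$ inside $B(\xi,2s)$, and the bound on $\nabla_1F$ outside, we get:
\begin{multline*}
    \|F(\xi,\cdot)-F(\xi',\cdot)\|_{L^{8/5}}\\
    \le C\Bigl(\int_0^{3s}r^{3-16/5}dr\Bigr)^{5/8}+Cs\Bigl(\int_{2s}^\infty r^{3-24/5}dr\Bigr)^{5/8}\le Cs^{1/2}.
\end{multline*}
Also $\|F(\xi,\cdot)\|_{L^{8/5}}\le C$. Now $P_g\beta(\xi,\cdot)=-F(\xi,\cdot)-\Vol_g(M)^{-1}$. Applying \eqref{ell} to $\beta(\xi,\cdot)$ and to $\beta(\xi,\cdot)-\beta(\xi',\cdot)$ shows that $\nabla_2\beta$ is H\"older continuous with exponent $1/2$ on $M\times M$. The mean value of $\beta(\xi,\cdot)$ is that of $-\Gamma(\xi,\cdot)$, which is continuous in $\xi$, so \eqref{ell} also shows that $\beta$ is continuous. Since $G$ and $\Gamma$ are symmetric, so is $\beta$, and hence $\nabla_1\beta$ has the same regularity as $\nabla_2\beta$.
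\end{proof}

\section{Comparison between $d(x,x')$ and $|x-x'|$}\label{appD}

Let $4\delta<r_0$, and use normal coordinates centered at any point $q\in M$. We show that for distinct $x$ and $x'$ in $B(q,\delta)$:
\[
    \bigl|\log d(x,x')-\log|x-x'|\bigr|\le C|x|,
\]
with $C$ independent of $q$. Let $X$ be the vector field on $B(q,4\delta)$ whose components are constant and equal to those of $x$. Then $|\nabla X|\le C|x|$. Put
\[
    \ell(t)=\log d(tx,\;x'-x+tx),\qquad 0\le t\le1.
\]
Both points move with velocity $X$, and the minimizing geodesic between them stays in $B(q,3\delta)$. By \eqref{var}, $|\ell'(t)|\le C|x|$. Finally, $\ell(1)=\log d(x,x')$, and $\ell(0)=\log|x-x'|$ because the coordinates are normal.

\end{document}
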